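\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage,times,float}

\floatstyle{ruled}
\newfloat{algorithm}{h}{loa}
\floatname{algorithm}{Algorithm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\par\noindent{\bf Proof:}}{\hfill\rule{6pt}{7pt}\par\medskip}
\renewcommand{\Pr}{{\bf Pr}}
\newcommand{\E}{{\bf E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}

\title{Counting Self-determined Communities: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balcan, Borgs, Braverman, Chayes and Teng proved that, for constant $\theta,\alpha,\beta$, an affinity system on $n$ members has at most $n^{O(\log(1/\alpha)/\alpha)}$ $(\theta,\alpha,\beta)$-self-determined communities, and that they can be listed in polynomial time. We give a simpler proof. It rests on one observation: when members of a community are drawn at random one after another, on average at most $1/\alpha$ of them receive no vote from an earlier one.

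The proof keeps the full dependence on the parameters. It also improves the bound to $O(n^{\lfloor 1/\alpha\rfloor})$ for $\alpha\le 1/2$ and gives $O(n\log n)$ for $\alpha>1/2$. Neither estimate can be improved in general. The same argument yields a local algorithm.
\end{abstract}

\section{Introduction}

\noindent{\bf Affinity Systems~}
Many clustering problems come with no labels, only a record of whom each individual prefers. Balcan, Borgs, Braverman, Chayes and Teng~\cite{BBBCT} model such data as an \emph{affinity system}, in which each of $n$ members ranks the population. A group of size $t$ is assessed by an election among its own members, who each vote for their $\theta t$ favorites. The group is a \emph{$(\theta,\alpha,\beta)$-self-determined community} if each insider collects at least $\alpha t$ votes and each outsider at most $\beta t$. Communities can overlap and can have any size.

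\smallskip
\noindent{\bf The Number of Communities~}
The main theorem of~\cite{BBBCT} says that communities are few and can all be found. Put $\gamma=\alpha-\beta$ and
\begin{equation}\label{eq:old}
k_1=\frac{\log(16/\gamma)}{\alpha},\qquad
k_2=\frac{8}{\gamma^2}\log\frac{32\theta k_1}{\gamma\delta}.
\end{equation}
Their Theorem~1 generates $O(n^{k_1}(\theta k_1)^{k_2}\log(1/\delta))$ sets, among which any given community of a specified size appears with probability at least $1-\delta$. Their Corollary~1 deduces polynomial bounds for counting and enumeration, and their Theorem~9 lowers the exponent of $n$ to $O(\log(1/\alpha)/\alpha)$.

Their proof first traps most of the unknown community in a small set, called a rough approximation. This takes a greedy covering lemma and an exhaustive search. It then shows that the voting margin survives in the trapped part, samples that part by rejection, and recovers the community by two rounds of voting. The improved exponent needs a second construction of rough approximations, based on two-step random walks.

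In this paper we prove these bounds together, with no rough approximations. We consider a random sequence of $k$ members of the community itself, where $k$ does not depend on $n$. Two rounds of voting turn the sequence into the community. The sequence is also easy to guess. Its $j$th term receives no vote from an earlier term with probability at most $(1-\alpha)^{j-1}$, and these probabilities sum to at most $1/\alpha$. So only about $1/\alpha$ terms have to be guessed among all $n$ members. Every other term is guessed among the $\theta t$ favorites of an earlier one, and the fact that there are $t^k$ sequences to aim at cancels the resulting powers of $t$.

For constant parameters this gives the exact exponent $\lfloor1/\alpha\rfloor$, closing the gap between the upper bound of~\cite{BBBCT} and their lower bound $n^{\Omega(1/\alpha)}$. Lemmas~\ref{lem:vote} and~\ref{lem:guess}, Theorem~\ref{thm:main} and Corollary~\ref{cor:count} contain the whole proof. The rest of the paper treats tightness and the local algorithm.

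\smallskip
\noindent{\bf Related Work~}
The closest work is~\cite{BBBCT}, and we know of no other proof of its theorem. The two rounds of voting, and their analysis by Hoeffding's and Markov's inequalities, come from its purification step. Our Lemma~\ref{lem:vote} is a version of that step for a sample of the whole community. Arora, Ge, Sachdeva and Schoenebeck~\cite{AGSS} use similar rounds, and the technique goes back to sampling algorithms for dense graphs~\cite{AKK,GGR}. The decay $(1-\alpha)^j$ also drives the greedy covering lemma of~\cite{BBBCT}. Counting the terms of a random order that have no earlier neighbor is the idea of the usual proof of the Caro--Wei bound~\cite{AS}. Counting objects by the probability that an algorithm outputs them appears in~\cite{BBBCT}, and earlier in Karger's work on minimum cuts~\cite{Karger}. The new step here is to guess the sample from its own votes.

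The cap on the number of votes matters. Without it one obtains the $(\alpha,\beta)$-clusters of Mishra, Schreiber, Stanton and Tarjan~\cite{MSST}. These can be superpolynomially many~\cite{BBBCT}, and detecting one takes quasi-polynomial time under the Exponential Time Hypothesis~\cite{Rub}.

\section{Preliminaries and Notation}

Let $V$ be a set of $n$ members, each with a ranked list of members of $V$. The lists may be incomplete. Fix $\theta>0$ and $0\le\beta<\alpha\le1$. Given a target size $t\ge1$, let $d=\min(n,\lceil\theta t\rceil)$. The \emph{ballot} $\Gamma(s)$ of $s\in V$ consists of the first $d$ entries of its list, or of the whole list if that is shorter. We say that $s$ \emph{votes for} the elements of $\Gamma(s)$.

\begin{definition}[\cite{BBBCT}]
A set $S\subseteq V$ of size $t\ge 1$ is a $(\theta,\alpha,\beta)$-self-determined community, or simply a \emph{community}, if every $i\in S$ receives at least $\alpha t$ votes from $S$ and every $i\notin S$ receives at most $\beta t$ votes from $S$.
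\end{definition}

This condition can be tested in polynomial time. We write
\[
\gamma=\alpha-\beta,\qquad \tau=\frac{\alpha+\beta}{2},\qquad \kappa=\frac{d}{\alpha t}.
\]
The members of a community cast at most $dt$ votes and receive at least $\alpha t^2$ of them. Hence we only need to consider sizes $t$ for which $\kappa\ge1$.

For a set or sequence $X$ of members, define
\[
g_X(i)=\sum_{x\in X}\bigl({\bf 1}[i\in\Gamma(x)]-\tau\bigr),\qquad
\Phi(X)=\{i\in V: g_X(i)>0\}.
\]
Thus $\Phi(X)$ is the set of those who receive votes from more than a $\tau$ fraction of $X$. A community $S$ of size $t$ satisfies
\begin{equation}\label{eq:margin}
g_S(i)\ge \gamma t/2\quad\text{for } i\in S,\qquad
g_S(i)\le-\gamma t/2\quad\text{for } i\notin S.
\end{equation}

Besides Markov's inequality, we use only Hoeffding's inequality~\cite{Hoe}. It states that if $Z$ is a sum of $k$ independent random variables, each confined to an interval of length $1$, then for $x\ge 0$ both $\Pr[Z\ge\E Z+x]$ and $\Pr[Z\le\E Z-x]$ are at most $e^{-2x^2/k}$.

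\section{Counting and Finding Self-determined Communities}

Fix $0<\ve\le1/6$ and set
\[
k=\left\lceil\frac{2}{\gamma^2}\ln\frac{32\kappa}{\ve\gamma}\right\rceil,\qquad
r=\left\lfloor\frac{1}{(1-3\ve)\alpha}\right\rfloor .
\]
The choice $\ve=1/6$, for which $r=\lfloor2/\alpha\rfloor$, is enough for the theorem of~\cite{BBBCT}. In the two lemmas, $S$ is a community of size $t$ and $u=(u_1,\dots,u_k)$ is uniformly random in $S^k$. We first show that $u$ usually determines $S$.

\begin{lemma}\label{lem:vote}
We have $\E|\Phi(u)\triangle S|\le\ve\gamma t/2$, and $\Phi(\Phi(u))=S$ with probability at least $1-\ve$.
\end{lemma}
\begin{proof}
Let $T=\Phi(u)$ and $\eta=e^{-k\gamma^2/2}$. Since $\E g_u(i)=(k/t)g_S(i)$, Hoeffding's inequality and~\eqref{eq:margin} give $\Pr[i\notin T]\le\eta$ for $i\in S$. For $i\notin S$, conditioning on one term $u_j$ leaves the mean of $g_u(i)$ at most $1-k\gamma/2<0$. Hence
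\[
\Pr[i\in T\mid u_j]\le e^{-2(k\gamma/2-1)^2/k}\le e^2\eta ,
\]
and so the ballot $\Gamma(u_j)$ contains on average at most $e^2\eta d$ elements of $T\setminus S$. Every element of $T$ lies on more than $\tau k$ of the $k$ ballots, so $\E|T\setminus S|\le e^2\eta d/\tau$. As $\tau\ge\alpha/2$ and $\kappa\ge1$,
\[
\E|T\triangle S|\le \eta t+2e^2\eta\kappa t\le16\eta\kappa t\le\ve\gamma t/2 .
\]
By Markov's inequality, $|T\triangle S|<\gamma t/2$ with probability at least $1-\ve$. In that case $|g_T(i)-g_S(i)|\le|T\triangle S|<\gamma t/2$ for every $i$, and~\eqref{eq:margin} gives $\Phi(T)=S$.
\end{proof}

We now show that $u$ is easy to guess. Let the \emph{pointer} $\ell_j$ be the least index $\ell<j$ such that $u_\ell$ votes for $u_j$. If there is none, put $\ell_j=j$ and call $j$ a \emph{seed}.

\begin{lemma}\label{lem:guess}
Each pointer has expectation at most $1/\alpha$, and so does the number of seeds.
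\end{lemma}
\begin{proof}
Given $u_j$, the earlier terms vote for it independently, each with probability at least $\alpha$. Hence $\Pr[\ell_j>m]\le(1-\alpha)^m$ for all integers $m\ge0$. Both $\E\ell_j=\sum_{m\ge0}\Pr[\ell_j>m]$ and the expected number of seeds, $\sum_j\Pr[\ell_j>j-1]$, are therefore at most $\sum_{m\ge0}(1-\alpha)^m=1/\alpha$.
\end{proof}

Algorithm~\ref{alg:guess} guesses the pointers and then follows them. It gives up if asked to draw from an empty ballot.

\begin{algorithm}
\caption{Guess a sample and let it vote}\label{alg:guess}
{\bf Input:} An affinity system, parameters $\theta,\alpha,\beta,\ve$, and a size $t$.
\begin{enumerate}
\item[(1)] Choose $(\ell_1,\dots,\ell_k)$ uniformly among the sequences of positive integers with sum at most $k/(\ve\alpha)$.
\item[(2)] For $j=1,\dots,k$, draw $u_j$ uniformly from $\Gamma(u_{\ell_j})$ if $\ell_j<j$, and from $V$ otherwise.
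\end{enumerate}
{\bf Output:} The set $\Phi(\Phi(u))$.
\end{algorithm}

Taking partial sums identifies the sequences in step (1) with the $k$-subsets of $\{1,\dots,\lfloor k/(\ve\alpha)\rfloor\}$. So they are easy to sample, and the bound $\binom mk\le(em/k)^k$ shows that there are at most $(e/(\ve\alpha))^k$ of them.

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:guess} outputs any given community $S$ of size $t$ with probability at least
\[
p=\ve\left(\frac{\ve}{e\kappa}\right)^{k}\left(\frac dn\right)^{r}.
\]
Consequently, there are at most $1/p$ communities of size $t$, and $\lceil p^{-1}\ln(1/\delta)\rceil$ independent runs produce a list that contains $S$ with probability at least $1-\delta$.
\end{theorem}
\begin{proof}
Call $u\in S^k$ \emph{good} if $\Phi(\Phi(u))=S$, its pointers sum to at most $k/(\ve\alpha)$, and it has at most $r$ seeds. By the two lemmas and Markov's inequality, these conditions fail with probability at most $\ve$, $\ve$ and $\frac1{\alpha(r+1)}\le1-3\ve$, respectively. So at least $\ve t^k$ sequences are good.

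Fix a good $u$, with $f\le r$ seeds. Step (1) chooses its pointers with probability at least $(\ve\alpha/e)^k$. Step (2) then produces $u$ with probability at least $n^{-f}d^{-(k-f)}\ge d^{-k}(d/n)^r$. Summing over the good sequences, we find that the output is $S$ with probability at least
\[
\ve t^k\cdot(\ve\alpha/e)^k\cdot d^{-k}(d/n)^r=p .
\]
The count follows because a run has at most one output, and the last claim follows from $1-p\le e^{-p}$.
\end{proof}

It remains to sum over the sizes.

\begin{corollary}\label{cor:count}
Let $\lambda=2\max(1,\theta/\alpha)$. The number of communities is at most
\[
B(n)=n^{\lfloor2/\alpha\rfloor}\,\lambda^{O(\gamma^{-2}\log(\lambda/\gamma))},
\]
and with probability at least $1-1/n$ all of them can be listed in time $B(n)\poly(n)$. For constant $\theta,\alpha,\beta$, both statements hold with $B(n)=O(n^{\lfloor1/\alpha\rfloor})$ if $\alpha\le1/2$, and with $B(n)=O(n\log n)$ if $\alpha>1/2$.
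\end{corollary}
\begin{proof}
There are at most $n^r$ nonempty sets of size at most $1/\alpha$, and we test them directly. For a size $t>1/\alpha$ with $\kappa\ge1$ we have $d\ge\alpha t>1$, so $d\le2\theta t$ and $\kappa\le\lambda$. Thus $1/p\le Cn^r(\alpha t)^{-r}$, where $C$ is the value of $\ve^{-1}(e\kappa/\ve)^k$ at $\kappa=\lambda$. The sum of $(\alpha t)^{-r}$ over $1/\alpha<t\le n$ is at most $1+1/\alpha$ if $r\ge2$, and is $O(\log n)$ if $r=1$. The first bound follows by taking $\ve=1/6$. For the other two, take $\ve$ so small that $r=\lfloor1/\alpha\rfloor$.

To list the communities, run the algorithm $\lceil2n/p\rceil$ times for each of these sizes and test the outputs. A run takes time polynomial in $n$ and $k/(\ve\alpha)$. Some community is missed with probability at most $2^ne^{-2n}\le1/n$.
\end{proof}

\noindent{\bf Note:~} Theorem~\ref{thm:main} recovers the list length of~\cite[Theorem~1]{BBBCT}, including the constants in~\eqref{eq:old}. Take $\ve=1/6$ and treat $\theta t$ as an integer, as their proof does, so that $1\le\kappa\le\theta/\alpha$. Then $r\le k_1$ and $\theta k_1\ge\kappa\ln16$, whence $6e\kappa\le(\theta k_1)^3$. Moreover,
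\[
3k\le 6\gamma^{-2}\ln(317\kappa/\gamma)\le8\gamma^{-2}\ln(88\kappa/\gamma)\le k_2 .
\]
Therefore $1/p\le6n^{k_1}(\theta k_1)^{k_2}$. The bound of their Theorem~9, which has exponent $O(\log(1/\alpha)/\alpha)$ and base $O(\theta^2/\alpha^3)$ in place of $\theta k_1$, follows as well, since $r\le2/\alpha$ and $\kappa\le\theta^2/\alpha^3$.

\medskip
The dependence on $n$ in Corollary~\ref{cor:count} is tight, by two explicit examples given in Appendix~\ref{app}.

\begin{theorem}\label{thm:lower}
Fix $\theta\ge1$ and $0<\beta<\alpha\le1$.
\begin{enumerate}
\item[(a)] There are affinity systems with $\Omega(n^{\lfloor1/\alpha\rfloor})$ communities.
\item[(b)] If $\theta=1$ and $1/2<\alpha<1$, there are affinity systems with $\Omega(n\log n)$ communities.
\end{enumerate}
\end{theorem}

Part (b) shows that the bound $O(n)$ stated for $\alpha>1/2$ in~\cite[Theorem~8]{BBBCT} needs a further factor $\log n$. The argument there replaces the ballot length by a nearby value, but one extra entry per ballot can hand an outsider every vote. Their polynomial bound is unaffected.

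\section{A Local Algorithm for Self-determined Communities}

When $\alpha>1/2$, the first term of a random sequence is often its only seed. Supplying that term to Algorithm~\ref{alg:guess} gives the local search of~\cite[Theorem~7]{BBBCT}. We assume constant-time access to list entries and vote counters.

\begin{theorem}\label{thm:local}
Let $\theta$, $\alpha>1/2$, $\beta$ and $\delta\in(0,1)$ be constants. Given $t$ and a uniformly random member $v$ of a community $S$ of size $t$, one can compute in time $O(t\log t)$ a list of $O(1)$ sets that contains $S$ with probability at least $(2\alpha-1)(1-\delta)$.
\end{theorem}
\begin{proof}
Take $\ve=(2\alpha-1)\delta/8$, so that $k=O(1)$. Now call $u\in S^k$ good if $1$ is its only seed, its pointers sum to at most $k/(\ve\alpha)$, and $|\Phi(u)\triangle S|<\gamma t/4$. The index $1$ is always a seed, so the expected number of other seeds is at most $1/\alpha-1\le2-2\alpha$. By the two lemmas and Markov's inequality, the three conditions fail with probability at most $2-2\alpha$, $\ve$ and $2\ve$. Hence, for at least a fraction $2\alpha-1-4\ve=(2\alpha-1)(1-\delta/2)$ of the members $v\in S$, at least $\ve t^{k-1}$ good sequences start with $v$.

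Fix such a $v$ and run steps (1) and (2) with $u_1=v$. Each good sequence starting with $v$ is produced with probability at least $(\ve\alpha/e)^kd^{-(k-1)}$. So with probability $\Omega(1)$, the set $T=\Phi(u)$ satisfies $|T\triangle S|<\gamma t/4$. Computing $T$ takes time $O(t)$, and always $|T|\le d/\tau=O(t)$.

To save time in the second round, draw a sequence $w$ of $O(\log t)$ independent uniform elements of $T$ and output $\Phi(w)$, skipping the run if $T$ is empty. This takes time $O(t\log t)$. If $|T\triangle S|<\gamma t/4$, then each $g_T(i)$ has the sign of $g_S(i)$ and absolute value at least $\gamma t/4=\Omega(|T|)$. Only the $O(t^2)$ elements on the ballots of $T$ can belong to $\Phi(w)$ or to $S=\Phi(T)$. Hoeffding's inequality and a union bound over these elements give $\Phi(w)=S$ with probability at least $1/2$. A constant number of repetitions reduces the failure probability for this $v$ to $\delta/2$, and $(1-\delta/2)^2\ge1-\delta$.
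\end{proof}

\appendix
\section{Additional Proofs}\label{app}

\begin{proof} (of Theorem~\ref{thm:lower}(a)).
As in~\cite[Theorem~2]{BBBCT}, the communities will be unions of blocks. Let $q=\lfloor1/\alpha\rfloor$, $b=\lceil1/\beta\rceil$, $t=qb$ and $d=\lceil\theta t\rceil\ge b$, and let $n\ge bd$. Form $\lfloor n/b\rfloor$ disjoint blocks of size $b$. Each member of a block ranks its own block first. It fills the other $d-b$ places on its ballot from outside the block, in such a way that no two members of the block choose the same outsider. This is possible because $b(d-b)\le n-b$. All remaining preferences are arbitrary.

A union of $q$ blocks gives each of its members at least $b\ge\alpha t$ votes, and each outsider at most $q\le\beta t$ votes. So there are at least $\binom{\lfloor n/b\rfloor}{q}=\Omega(n^q)$ communities.
\end{proof}

\begin{proof} (of Theorem~\ref{thm:lower}(b)).
Let $V$ be the leaves of a complete binary tree, so that $n$ is a power of two. Each leaf ranks the leaves in increasing order of their distance from it in the tree, breaking ties from left to right. Put $c=\min(1-\alpha,\beta)<1/2$.

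Take a subtree with leaf set $A$ of size $m<n$, and an integer $1\le j\le cm$. Let $S$ consist of $A$ and the $j$ leftmost leaves of the sibling subtree, so that $t=m+j$. Every member of $A$ has ballot exactly $S$. Thus each member of $S$ receives at least $t-j\ge\alpha t$ votes from $S$, and each outsider at most $j\le\beta t$. So $S$ is a community.

These communities are distinct: the inequalities $m<t<2m$ determine $m$ and $j$, and $A$ is the only leaf set of a subtree that has size $m$ and lies in $S$. Each power of two $m$ with $1/c\le m<n$ contributes $(n/m)\lfloor cm\rfloor\ge cn/2$ of them, for a total of $\Omega(n\log n)$.
\end{proof}

\end{document}
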